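\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[John ellipsoid and the center of mass: a short proof]
{A short proof that the center of mass \\ can be far from the John ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Huang showed that the John ellipsoid of a convex body in $\R^n$ may
have to be dilated by a factor $(1-C\sqrt{\log(n)/n})\,n$ before it
reaches the center of mass, and by a factor $cn/\log(n)$ for a polytope
with $O(n^2)$ facets. We derive both statements from a single explicit
family of polytopes. The proof uses no concentration of measure
theorem. Its main step is to translate a cap of a polytope into a
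smaller copy of that polytope. The same argument improves
$cn/\log(n)$ to $n/20$.
\end{abstract}

\maketitle

\section{Introduction}

Among the ellipsoids inside a convex body $K\subset\R^n$ there is
exactly one of largest volume, the John ellipsoid $B_K$. We write
$RB_K$ for its dilation by a factor $R$ about its own center. Sampling
algorithms run faster on bodies whose volume lies mostly in a moderate
dilation of an inscribed ball, and for an explicitly given polytope
$B_K$ can be computed efficiently. This led S.~Vempala to ask how well
$B_K$ locates the mass of $K$. Huang \cite{Huang} recorded the question
in two forms.

\begin{conj}\label{conj1}
There is a universal constant $C$ such that
$\vol(K\cap C\sqrt n\,B_K)\ge\frac12\vol(K)$ for all convex bodies
$K\subset\R^n$.
\end{conj}

\begin{conj}\label{conj2}
There is a universal constant $C$ such that $C\sqrt n\,B_K$ contains
the center of mass of $K$ for all convex bodies $K\subset\R^n$.
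\end{conj}

He disproved both. The purpose of this note is to give a short proof of
his main theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $n$ be sufficiently large.
\begin{enumerate}
\item Some convex body $K\subset\R^n$ has its center of mass outside
$\bigl(1-8\sqrt{\log(n)/n}\bigr)n\,B_K$.
\item Some polytope $P\subset\R^n$ with at most $2n^2$ facets has its
center of mass outside $\frac{n}{20}B_P$.
\end{enumerate}
\end{theorem}

Remark: Part (1) is \cite[Theorem 1.3(1)]{Huang} with an explicit
constant. Part (2) appears there with a factor of order $n/\log(n)$.
Since $K\subset nB_K$ always holds \cite{John}, the order $n$ in (2)
cannot be improved.

The volume version, \cite[Corollary 1.4]{Huang}, follows with the same
factors.

\begin{cor}\label{maincor}
In each part of Theorem \ref{main}, the body can be chosen so that the
dilated ellipsoid contains at most half of its volume.
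\end{cor}

From \cite{Huang} we take the plan of intersecting a cone $Q$ over a
cube, placed in John's position, with a second body $L$ that contains
the unit ball and has its mass far from the origin. Huang uses a
circular cone as $L$ for part (1) and a polyhedral cylinder for part
(2). He analyzes them separately in polar coordinates, using a
spherical cap bound and, for the cylinder, an estimate of Gaussian
maxima and the concentration of Lipschitz functions on the sphere.

We use one cone $L$ for both parts. Its base is a ball $D$ of the norm
``sum of the $k$ largest absolute coordinates''. Exchanging one
coordinate for another shows that half of the volume of $D$ lies in a
small cube. As a result $Q$ retains a quarter of $L$, and the center of
mass of $Q\cap L$ is within a bounded distance of the base of $L$. The
two parts of the theorem are the cases $k\approx n/(8\log n)$ and $k=2$.

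The polytopes $D$ are well known; see \cite{DHP}. For $k=2$ one gets,
up to scaling, the base of Huang's cylinder with his parameter set to
$1-1/\sqrt2$, whereas he takes it of order $1/\log(n)$. Facet normals
indexed by $k$-element sets also occur, for another purpose, in
\cite{Huang2}. Bounding a cap by enclosing it in a smaller ball is a
classical Euclidean device \cite[Lecture 2]{Ball97}, which we adapt to
$D$. In related work, Safronenko \cite{Saf}, building on Meyer,
Sch\"utt and Werner \cite{MSW}, located both centers for the convex
hull of a ball and a cube by means of mixed volumes. His computation
yields the factor $(1-1/e-o(1))n$ for a body that is not a polytope.

Section 2 fixes notation and recalls two classical facts. Theorem
\ref{main} is proved in Section 3, and Corollary \ref{maincor} in
Section 4.

\section{Notation and Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball,
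$B_\infty^n=[-1,1]^n$, and $e_1,\dots,e_n$ for the standard basis.
Logarithms are natural, and $\vol$ is Lebesgue measure in the relevant
dimension. Points of $\R^n$ are written $x=(y,t)$ with $y\in\R^{n-1}$
and $t\in\R$. For a convex body $K$, the slice at height $t$ is
$K_t=\{y:(y,t)\in K\}$, and the last coordinate of the center of mass
is
\[
t_K=\frac1{\vol(K)}\int_K t\,dx .
\]
We say that $K$ is in John's position if $B_K=B_2^n$.

\subsection{John's decomposition}

We need one direction of John's criterion \cite{John,Ball92}.

\begin{theorem}\label{john}
Let $K\supset B_2^n$ be a convex body. Suppose that unit vectors
$u_j\in\partial K$ and weights $c_j>0$, $1\le j\le m$, satisfy
$\sum_j c_ju_j=0$ and $\sum_j c_j\,u_j\otimes u_j=I_n$. Then $K$ is in
John's position.
\end{theorem}

\subsection{The center of mass of a cone}

The center of mass of an $n$-dimensional cone of height $h$ lies at
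distance $h/(n+1)$ from the hyperplane of the base. Indeed, the slice
at distance $\tau$ from the apex has volume proportional to
$\tau^{n-1}$, and
$\int_0^h\tau^n\,d\tau\big/\int_0^h\tau^{n-1}\,d\tau=nh/(n+1)$.

\section{Proof of the main theorem}

Fix $n\ge100$ and an integer $k$ with
\begin{equation}\label{range}
2\le k\le\frac{n-1}{8\log n},
\end{equation}
and put
\[
a=\sqrt{n^2-1},\qquad s=\frac{5}{4\sqrt k},\qquad T=\frac{1-s}{1+s}\,n .
\]
The height $T$ is chosen so that $s(n+T)=n-T$. Since
$0<s\le 5/(4\sqrt2)<8/9$, we have $1<n/17<T<n$. Both parts of Theorem
\ref{main} will be read off from the next statement.

\begin{theorem}\label{general}
There is a polytope $P\subset\{t\le T\}$ in John's position, with at
most $2^k\binom{n-1}{k}+2n$ facets, such that $t_P\ge T-8$.
\end{theorem}

\subsection{Construction of $Q$}

As in \cite[Section 3.1]{Huang}, let $Q$ be the cone with slices
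\[
Q_t=\frac{n-t}{a}\,B_\infty^{n-1},\qquad -1\le t\le n .
\]
It is defined by the $2n-1$ inequalities $\langle x,u\rangle\le1$,
where $u$ is $-e_n$ or one of $u_i^\pm=(e_n\pm ae_i)/n$, $1\le i<n$.
These are unit vectors, so $B_2^n\subset Q$ and they lie on
$\partial Q$. With $c=n^2/(2a^2)$,
\[
c\sum_{i,\pm}u_i^\pm=\frac n{n+1}\,e_n,\qquad
c\sum_{i,\pm}u_i^\pm\otimes u_i^\pm=I_n-\frac n{n+1}\,e_n\otimes e_n .
\]
Giving $-e_n$ the weight $n/(n+1)$, we see from Theorem \ref{john} that
$Q$ is in John's position. Hence so is every convex body between
$B_2^n$ and $Q$.

\subsection{Construction of $L$}

Let
\[
D=\Bigl\{y\in\R^{n-1}:\ \sum_{i\in S}|y_i|\le k
\text{ for every set $S$ of $k$ indices}\Bigr\}.
\]
By the Cauchy--Schwarz inequality, $D\supset\sqrt k\,B_2^{n-1}$.
Nevertheless, much of its volume lies in a cube whose size does not
depend on $k$.

\begin{lemma}\label{cube}
$\vol\bigl(D\cap\frac54B_\infty^{n-1}\bigr)\ge\frac12\vol(D)$.
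\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{cap}
\{y\in D:\ y_1\ge\tfrac54\}\ \subset\
\tfrac14e_1+\bigl(1-\tfrac1{4k}\bigr)D .
\end{equation}
Take $y$ in the left side, set $z=y-\frac14e_1$, and let $S$ be a set
of $k$ indices. We must check that $\sum_{i\in S}|z_i|\le k-\frac14$.
If $1\in S$, this holds because $|z_1|=|y_1|-\frac14$. If $1\notin S$,
choose $j\in S$ with $|y_j|\le1$, which is possible as $y\in D$.
Replacing $j$ by $1$ raises $\sum_{i\in S}|y_i|$ by at least $\frac14$,
and the new sum is still at most $k$. Thus
$\sum_{i\in S}|z_i|=\sum_{i\in S}|y_i|\le k-\frac14$, proving
\eqref{cap}.

By \eqref{cap} and \eqref{range}, the fraction of the volume of $D$ in
this cap is at most
\[
\bigl(1-\tfrac1{4k}\bigr)^{n-1}\le e^{-(n-1)/(4k)}\le n^{-2}.
\]
The set $D\setminus\frac54B_\infty^{n-1}$ is covered by $2(n-1)$
congruent caps, and $2(n-1)n^{-2}\le\frac12$.
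\end{proof}

Now let $L$ be the cone with apex $-ne_n$ and slices
\[
L_t=\frac{n+t}{a\sqrt k}\,D,\qquad -n\le t\le T .
\]
It is defined by $t\le T$ and the $2^k\binom{n-1}{k}$ inequalities
$\sum_{i\in S}\pm y_i\le\sqrt k\,(n+t)/a$. Moreover,
$B_2^n\subset L$. Indeed, if $(y,t)\in B_2^n$, then $|t|\le1<T$ and
$a|y|-t\le\sqrt{a^2+1}=n$, so that
$y\in\frac{n+t}{a}B_2^{n-1}\subset L_t$.

\subsection{Proof of Theorem \ref{general}}

Let $P=Q\cap L$. It lies in $\{t\le T\}$, has at most
$2^k\binom{n-1}{k}+2n$ facets, and is in John's position because
$B_2^n\subset P\subset Q$.

For $-1\le t\le T$ we have $s(n+t)\le n-t$, which says that
\[
\frac{n+t}{a\sqrt k}\cdot\frac54B_\infty^{n-1}\subset Q_t .
\]
Lemma \ref{cube} therefore gives $\vol(P_t)\ge\frac12\vol(L_t)$ for
these $t$. The part of $L$ below $t=-1$ is a homothetic copy of $L$
with ratio $\frac{n-1}{n+T}<1-\frac1n$, so its volume is at most
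$e^{-1}\vol(L)<\frac12\vol(L)$. Integrating over $-1\le t\le T$, we get
\[
\vol(P)\ge\tfrac14\vol(L).
\]
Finally, $T-t\ge0$ on $L$, and $L$ is a cone of height $n+T<2n$ with
base in $\{t=T\}$. Hence
\begin{equation}\label{moment}
\int_P(T-t)\,dx\le\int_L(T-t)\,dx=\frac{n+T}{n+1}\vol(L)\le8\vol(P),
\end{equation}
that is, $t_P\ge T-8$. \qed

\subsection{Proof of Theorem \ref{main}}

The polytope in Theorem \ref{general} has John ellipsoid $B_2^n$, so
its center of mass is outside $RB_2^n$ whenever $R<T-8$. We verify that
the required factor $R$ even satisfies $R<T-16$ for large $n$.

(1) Take $k=\lfloor(n-1)/(8\log n)\rfloor$. For large $n$ we have
$k\ge n/(9\log n)$, so
\[
T\ge(1-2s)n\ge n-\tfrac{15}2\sqrt{n\log n}>n-8\sqrt{n\log n}+16 .
\]

(2) Take $k=2$. There are at most $2(n-1)(n-2)+2n\le2n^2$ facets, and
$T>n/17>n/20+16$ for large $n$. \qed

\section{The volume inside the dilated ellipsoid}

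\begin{proof}[Proof of Corollary \ref{maincor}]
Let $P$ be either of the two polytopes just constructed, and let $R$ be
the corresponding factor. Since $R<T-16$, we have $T-t>16$ on $RB_2^n$.
Also $T-t\ge0$ on $P$. Markov's inequality and \eqref{moment} now give
\[
\vol(P\cap RB_2^n)\le\frac1{16}\int_P(T-t)\,dx\le\frac12\vol(P).
\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ball92}
K.~Ball, \emph{Ellipsoids of maximal volume in convex bodies},
Geom. Dedicata \textbf{41} (1992), 241--250.

\bibitem{Ball97}
K.~Ball, \emph{An elementary introduction to modern convex geometry},
in: Flavors of Geometry, MSRI Publ. \textbf{31}, Cambridge Univ. Press,
1997, 1--58.

\bibitem{DHP}
A.~Deza, J.-B.~Hiriart-Urruty and L.~Pournin,
\emph{Polytopal balls arising in optimization}, arXiv:2011.05607.

\bibitem{Huang}
H.~Huang, \emph{John ellipsoid and the center of mass of a convex
body}, Discrete Comput. Geom. \textbf{60} (2018), 809--830. Statement
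numbers refer to arXiv:1605.06881.

\bibitem{Huang2}
H.~Huang, \emph{John's position is not good for approximation},
arXiv:1703.02173.

\bibitem{John}
F.~John, \emph{Extremum problems with inequalities as subsidiary
conditions}, in: Studies and Essays Presented to R.~Courant on his 60th
Birthday, Interscience, 1948, 187--204.

\bibitem{MSW}
M.~Meyer, C.~Sch\"utt and E.~M.~Werner, \emph{New affine measures of
symmetry for convex bodies}, Adv. Math. \textbf{228} (2011),
2920--2942.

\bibitem{Saf}
E.~Safronenko, \emph{Extremal convex bodies for affine measures of
symmetry}, arXiv:1908.01058.

\end{thebibliography}

\end{document}
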